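\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\norm[1]{\left\lVert#1\right\rVert}
\newcommand\R{\mathbb{R}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title[Global regularity for Euler patches]{A short proof of global regularity for Euler patches in a bounded domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kiselev and Li proved that $C^{1,\gamma}$ vortex patches in a smooth bounded domain stay regular for all time, even if they touch the wall. We give a short proof of their theorem. Outside a patch, its velocity coincides with the velocity of a H\"older continuous vorticity, so the classical estimates for H\"older data suffice. The proof works in $C^{2,\gamma}$ domains. For several patches it lowers the growth bound from triple to double exponential.
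\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Consider an ideal incompressible fluid confined to a bounded domain $D\subset\R^2$. Its vorticity $\omega$ and velocity $u$ obey the Euler equation
\begin{equation}\label{euler}
\partial_t\omega+(u\cdot\nabla)\omega=0,
\end{equation}
\begin{equation}\label{BS}
u=\nabla^\perp G\omega .
\end{equation}
We write $\nabla^\perp=(\partial_2,-\partial_1)$, and $Gf\in H^1_0(D)$ is the solution of $-\Delta Gf=f$. As in \cite{KL}, the Biot--Savart law \eqref{BS} is taken as the definition of $u$, whatever the topology of $D$.

Global existence for H\"older continuous vorticity goes back to Wolibner \cite{Wo}. If $\omega$ is only bounded, then $u$ is log-Lipschitz, and
\[
\frac{d}{dt}\Phi_t(x)=u(\Phi_t(x),t),\qquad \Phi_0(x)=x,
\]
still defines area preserving homeomorphisms of $\overline D$. A bounded function $\omega$ satisfying $\omega(\cdot,t)=\omega_0\circ\Phi_t^{-1}$ is called a Yudovich solution. It solves \eqref{euler} in the sense of distributions and is determined by $\omega_0$; see \cite{Yu,MP}. We study the following class of such solutions, taken from \cite{KL}.

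\begin{definition}
A \emph{patch} is an open set $\Omega\subseteq D$ bounded by a simple closed $C^1$ curve. Let $z:\R/2\pi\mathbb Z\to\partial\Omega$ run once around this curve, counterclockwise and with constant speed. We put $\norm{\Omega}_{C^{1,\gamma}}=\norm{z}_{C^{1,\gamma}}$, and call $\Omega$ a \emph{$C^{1,\gamma}$ patch} if this number is finite.
\end{definition}

\begin{definition}
A \emph{global $C^{1,\gamma}$ patch solution} is a Yudovich solution
\[
\omega(\cdot,t)=\sum_{k=1}^N\theta_k\chi_{\Omega_k(t)},\qquad t\ge0,
\]
where the $\theta_k$ are nonzero constants, the $\Omega_k(t)$ are patches with disjoint closures, and the norms $\norm{\Omega_k(t)}_{C^{1,\gamma}}$ are bounded on bounded time intervals.
\end{definition}

\textbf{Remark}. Nothing is assumed about the contact set $\partial\Omega_k\cap\partial D$.

\medskip

In the whole plane, persistence of $C^{1,\gamma}$ regularity is a theorem of Chemin \cite{Ch}. Other proofs were found by Bertozzi and Constantin \cite{BC}, Serfati \cite{Se} and Verdera \cite{Ve}. For a patch in contact with a wall, Depauw \cite{De} obtained regularity for a short time, and Dutrifoy \cite{Du} obtained it for all time with a loss in the exponent. Kiselev, Ryzhik, Yao and Zlato\v s \cite{KRYZ} removed the loss in the half plane, and Kiselev and Li \cite{KL} did so in bounded $C^4$ domains. The proof in \cite{KL} starts from the singular integral estimates of \cite{BC}, expands the Green's function by reflection across $\partial D$, and then carries out a delicate analysis of the field of the reflected patch. It gives a double exponential bound for one patch and for a symmetric pair in a disk, and a triple exponential bound in general. Triple exponential bounds for several patches also appear in \cite{KRYZ,TXX}.

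Our aim is to avoid this analysis, together with the estimates of \cite{BC}. We prove the following two theorems.

\begin{thm}\label{single}
Let $\gamma\in(0,1)$ and let $D$ be a bounded $C^{2,\gamma}$ domain. If $\Omega(0)$ is a $C^{1,\gamma}$ patch and $\theta\neq0$, then there is exactly one global $C^{1,\gamma}$ patch solution with $\omega_0=\theta\chi_{\Omega(0)}$. It satisfies
\[
\norm{\Omega(t)}_{C^{1,\gamma}}\le\exp\big(Ae^{C|\theta|t}\big),
\]
where $C$ depends only on $D$ and $\gamma$, and $A$ depends also on $\Omega(0)$.
\end{thm}

\begin{thm}\label{general}
Let $\gamma$ and $D$ be as above. If $\Omega_1(0),\dots,\Omega_N(0)$ are $C^{1,\gamma}$ patches with disjoint closures and $\theta_k\ne0$, then there is exactly one global $C^{1,\gamma}$ patch solution with $\omega_0=\sum_k\theta_k\chi_{\Omega_k(0)}$. With $\Theta=\sum_k|\theta_k|$, it satisfies
\[
\max_k\norm{\Omega_k(t)}_{C^{1,\gamma}}\le\exp\big(Ae^{C\Theta t}\big),
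\]
where $C$ depends only on $D$ and $\gamma$, and $A$ depends also on the initial patches.
\end{thm}

The idea is as follows. Let $Q$ be a $C^{2,\gamma}$ function with $Q=0$, $\nabla Q=0$ and $\Delta Q=1$ on $\partial\Omega$. Then $f=\chi_\Omega(1-\Delta Q)$ is H\"older continuous, and
\[
Gf=G\chi_\Omega+\chi_\Omega Q.
\]
So $f$ and $\chi_\Omega$ induce the same velocity on $\overline D\setminus\Omega$. This set contains $\partial\Omega$, the wall, and all other patches. The contours may therefore be moved by the velocity of $f$, and no distance to the wall or between patches enters the estimates.

\medskip

\textbf{Remarks}. 1. These theorems contain the three regularity theorems of \cite{KL} (Theorems 1.3--1.5 there), in which growth of curvature is measured at the $C^{1,\gamma}$ level. Theorem \ref{general} also shows that the triple exponential bound is not sharp, a question left open in \cite{KL}. That paper has in addition an example of double exponential growth, based on \cite{KS}, which we do not reprove.

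2. Beyond calculus and ODE theory, the construction uses Whitney's extension theorem and the Schauder theory of the Dirichlet problem in the fixed domain $D$. Both are used in \cite{KL} as well. No local existence theorem for patches is needed.

3. The closest precedent we know is \cite{Ve}. There the inequality behind \eqref{kappa} below is used to extend a first order jet from the contour by Whitney's theorem, and the extension is inserted into the commutator estimate of \cite{BC}. We extend a second order jet and need no commutator. Subtracting a function to remove a jump is a familiar device in transmission problems; see for instance \cite{Do}, which also has estimates independent of the distance between interfaces. One-sided regularity of the velocity of a patch in $\R^2$ is known as well \cite{MOV,CS,EJ}.

\medskip

Section 2 contains all the estimates and the proof of Theorem \ref{single}. Theorem \ref{general} follows in Section 3 by summing over the patches. The appendix supplies proofs of two classical facts. We write $[g]_\alpha=\sup_{x\ne y}|g(x)-g(y)|/|x-y|^\alpha$ for $0<\alpha\le1$, and use the operator norm for matrices. Constants denoted by $C$ depend only on $D$ and $\gamma$.

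\section{Single patch case}

Let $n$ be the unit normal to the boundary of a patch $\Omega$. The only quantity we track is
\begin{equation}\label{kappa}
\kappa(\Omega)=\sup_{a,b\in\partial\Omega,\ a\ne b}\frac{|n(a)\cdot(b-a)|}{|b-a|^{1+\gamma}}.
\end{equation}
It is finite for a $C^{1,\gamma}$ patch. Indeed, for $a=z(s)$ and $b=z(s')$ the numerator is at most $[z']_\gamma|s-s'|^{1+\gamma}$, and $|b-a|\ge c|s-s'|$ for some $c>0$ because $z$ is a $C^1$ embedding of the circle.

We begin with the two standard tools.

\begin{prop}\label{elliptic}
Let $K\ge e$, and let $f:\R^2\to\R$ satisfy $|f|\le1$ and $[f]_\gamma\le K$. Then
\[
\norm{Gf}_{C^{2,\gamma}(\overline D)}\le CK,\qquad \norm{Gf}_{C^{2}(\overline D)}\le C\log K.
\]
\end{prop}

The first bound is Schauder's estimate \cite[Theorems 3.7, 6.6 and 6.14]{GT}. The second is the usual logarithmic estimate from the theory of classical solutions (see e.g.\ \cite{KS}). We derive it from Schauder's estimate in the appendix.

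\begin{prop}[Whitney; see {\cite[Chapter VI, Theorem 4]{St}}]\label{whitney}
Let $\Gamma\subset\R^2$ be closed. Suppose that polynomials $P_a$, $a\in\Gamma$, of degree at most two satisfy
\[
|\nabla^jP_a(a)|\le M,\qquad |\nabla^j(P_a-P_b)(b)|\le M|b-a|^{2+\gamma-j}
\]
for all $a,b\in\Gamma$ and $j=0,1,2$. Then there is a function $Q$ with $\norm{Q}_{C^{2,\gamma}(\R^2)}\le C(\gamma)M$ whose second order Taylor polynomial at each $a\in\Gamma$ is $P_a$. The constant does not depend on $\Gamma$.
\end{prop}

The main step is to replace the velocity $u_\Omega=\nabla^\perp G\chi_\Omega$ of a patch by a $C^{1,\gamma}$ field.

\begin{prop}\label{replace}
Let $\Omega$ be a $C^{1,\gamma}$ patch and let $K\ge\max\{e,\kappa(\Omega)\}$. There is a divergence free field $v_\Omega$ on $\R^2$, tangent to $\partial D$, such that
\begin{equation}\label{same}
v_\Omega=u_\Omega\quad\text{on }\overline D\setminus\Omega,
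\end{equation}
\begin{equation}\label{vbounds}
\norm{v_\Omega}_{C^1(\R^2)}\le C_0\log K,\qquad [\nabla v_\Omega]_\gamma\le C_0K,
\end{equation}
where $C_0=C_0(D,\gamma)$. Moreover, $u_\Omega$ is Lipschitz on $\overline D$ with constant at most $C\log K$.
\end{prop}

It rests on the following lemma, in which $D$ plays no role.

\begin{lemma}\label{Q}
If $\kappa(\Omega)\le K$, then there is $Q\in C^{2,\gamma}(\R^2)$ such that
\[
Q=0,\quad\nabla Q=0,\quad\Delta Q=1\quad\text{on }\partial\Omega,
\]
and $\norm{\nabla^2Q}_{L^\infty}\le C$, $[\nabla^2Q]_\gamma\le CK$.
\end{lemma}

We first deduce the proposition from the lemma.

\begin{proof}[Proof of Proposition \ref{replace}]
If a function $g$ on $\R^2$ vanishes on $\partial\Omega$, then
\begin{equation}\label{cut}
[\chi_\Omega g]_\alpha\le[g]_\alpha,\qquad0<\alpha\le1,
\end{equation}
because a segment from a point of $\Omega$ to a point outside $\Omega$ meets $\partial\Omega$. Hence
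\[
f=\chi_\Omega(1-\Delta Q)\qquad\text{satisfies}\qquad |f|\le C,\quad[f]_\gamma\le CK.
\]
Since $Q$ and $\nabla Q$ vanish on $\partial\Omega$, the function $\chi_\Omega Q$ is $C^1$, and Green's formula gives $\Delta(\chi_\Omega Q)=\chi_\Omega\Delta Q$ in distributions. This function vanishes on $\partial D$, whether or not the patch touches the wall. Therefore
\begin{equation}\label{identity}
Gf=G\chi_\Omega+\chi_\Omega Q\quad\text{in }\overline D.
\end{equation}

Extend $Gf$ to a compactly supported function $\psi$ on $\R^2$ by flattening $\partial D$, reflecting and cutting off, as in \cite[Lemma 6.37]{GT}. This operation is bounded both in $C^2$ and in $C^{2,\gamma}$. Put $v_\Omega=\nabla^\perp\psi$. This field is divergence free, it is tangent to $\partial D$ because $\psi=0$ there, and Proposition \ref{elliptic} applied to $f/C$ gives \eqref{vbounds}. By \eqref{identity},
\[
u_\Omega=v_\Omega-\chi_\Omega\nabla^\perp Q\quad\text{in }\overline D.
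\]
This proves \eqref{same}. Together with \eqref{cut} for $\alpha=1$, it also gives the Lipschitz bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Q}]
Let $\lambda=K^{1/\gamma}$. Then $\kappa(\lambda\Omega)\le1$, and if $Q_1$ works for $\lambda\Omega$ with $K=1$, then $\lambda^{-2}Q_1(\lambda x)$ works for $\Omega$. So assume $K=1$, and set
\[
P_a(x)=\tfrac12\big(n(a)\cdot(x-a)\big)^2,\qquad a\in\partial\Omega.
\]
At the point $a$ this polynomial and its gradient vanish, and its Hessian is $n(a)\otimes n(a)$, which has norm and trace $1$.

Take distinct $a,b\in\partial\Omega$ and let $r=|b-a|$. Since $|n(a)\cdot(b-a)|\le\min\{r,r^{1+\gamma}\}$,
\[
|(P_a-P_b)(b)|\le r^{2+\gamma},\qquad|\nabla(P_a-P_b)(b)|\le r^{1+\gamma}.
\]
Let $\nu$ be a unit vector orthogonal to $b-a$. The distance between the orthogonal projections onto two lines is the sine of the angle between the lines, so
\[
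|n(a)\otimes n(a)-\nu\otimes\nu|=|n(a)\cdot(b-a)|/r\le r^\gamma.
\]
The same holds for $n(b)$, and thus $|\nabla^2(P_a-P_b)|\le2r^\gamma$. Now apply Proposition \ref{whitney} with $M=2$.
\end{proof}

Next we estimate how $\kappa$ changes under a $C^{1,\gamma}$ flow. Let $v$ be a bounded divergence free field on $\R^2\times[0,t]$, piecewise constant in time, with $\norm{\nabla v}_{L^\infty}\le L$ and $[\nabla v]_\gamma\le H$ at each time. Let $X_s$ be its flow. Gronwall's inequality, applied to $\partial_s\nabla X_s=\nabla v(X_s)\nabla X_s$, gives the familiar bounds
\begin{equation}\label{flow}
\norm{\nabla X_t}_{L^\infty},\ \norm{\nabla (X_t^{-1})}_{L^\infty}\le e^{Lt},\qquad[\nabla X_t]_\gamma\le Hte^{2Lt}.
\end{equation}

\begin{prop}\label{transport}
For such a flow and any $C^{1,\gamma}$ patch $\Omega$,
\[
\kappa(X_t(\Omega))\le e^{3Lt}\big(\kappa(\Omega)+Ht\big).
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{transport}]
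Fix distinct $a,b\in\partial\Omega$ and a unit tangent vector $\tau$ at $a$. The chord $\xi=X_s(b)-X_s(a)$ and the tangent vector $w=\nabla X_s(a)\tau$ satisfy
\[
w'=Sw,\qquad\xi'=S\xi+R,\qquad\text{where } S=\nabla v(X_s(a),s),\quad|R|\le H|\xi|^{1+\gamma}.
\]
As $S$ has trace zero, $\det(w,\xi)'=\det(w,R)$. Also $|w'|\le L|w|$ and $|\xi'|\le L|\xi|$. Therefore
\[
q=\frac{\det(w,\xi)}{|w|\,|\xi|^{1+\gamma}}\qquad\text{satisfies}\qquad|q'|\le H+(2+\gamma)L|q|.
\]
Since $|q|$ is the quotient in \eqref{kappa} for the points $X_s(a)$ and $X_s(b)$, Gronwall's inequality gives the claim.
\end{proof}

We can now construct the solution by Euler's polygon method.

\begin{proof}[Proof of Theorem \ref{single}]
Set
\[
B=C_0|\theta|,\qquad K_0=\max\{e,\kappa(\Omega(0))\},\qquad K(t)=K_0^{\exp(4Bt)}.
\]

\textbf{Step 1}: approximation. Fix $m\in\mathbb N$ and let $t_j=j/m$. We define inductively a field $v^m$, its flow $X^m_t$, and the sets $\Omega^m(t)=X^m_t(\Omega(0))$. Suppose that $\Omega^m(t_j)$ is a $C^{1,\gamma}$ patch with $\kappa(\Omega^m(t_j))\le K:=K(t_j)$, as is true for $j=0$. Apply Proposition \ref{replace} with this $K$, and let
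\begin{equation}\label{scheme}
v^m(\cdot,t)=\theta\,v_{\Omega^m(t_j)},\qquad t_j\le t<t_{j+1}.
\end{equation}
The flow of this field consists of $C^{1,\gamma}$ diffeomorphisms preserving $D$, so $\Omega^m(t_{j+1})$ is a $C^{1,\gamma}$ patch. By Proposition \ref{transport} and $K\ge e$,
\[
\kappa(\Omega^m(t_{j+1}))\le K^{3B/m}\,K\,(1+B/m)\le K^{1+4B/m}\le K(t_{j+1}).
\]
So the induction continues for all $j$.

\textbf{Step 2}: compactness. On $[0,t]$ we have $\norm{v^m}_{C^1}\le B\log K(t)$ and $[\nabla v^m]_\gamma\le BK(t)$. Hence \eqref{flow} yields
\begin{equation}\label{M}
\norm{\nabla X^m_t}_{L^\infty},\ \norm{\nabla((X^m_t)^{-1})}_{L^\infty},\ [\nabla X^m_t]_\gamma\ \le\ K(t)^{1+3Bt}\ \le\ M(t):=K_0^{\exp(7Bt)}.
\end{equation}
The maps $X^m_t$ and their inverses are thus uniformly Lipschitz in $(x,t)$ on bounded time intervals. By the Arzel\`a--Ascoli theorem, along a subsequence they converge locally uniformly to maps $X_t$ and $X_t^{-1}$. Each $X_t$ is a $C^{1,\gamma}$ diffeomorphism that preserves $D$ and obeys \eqref{M}. Put
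\[
\Omega(t)=X_t(\Omega(0)),\qquad u(\cdot,t)=\theta\,u_{\Omega(t)}.
\]

\textbf{Step 3}: the limit is a solution. Fix $s\ge0$, and let $s_m=\lfloor ms\rfloor/m$ and $u^m=\theta u_{\Omega^m(s_m)}$. Since $(X^m_{s_m})^{-1}\to X_s^{-1}$, we have $\chi_{\Omega^m(s_m)}\to\chi_{\Omega(s)}$ pointwise off $\partial\Omega(s)$, and hence in $L^2$. As $G:L^2\to H^1_0$ is bounded, $u^m\to u(\cdot,s)$ in $L^2$. The fields $u^m$ have Lipschitz constants at most $C|\theta|\log K(s)$, so the convergence is uniform on $\overline D$, and $u(\cdot,s)$ has the same Lipschitz bound. The same reasoning shows that $u$ is continuous in time. Being tangent to $\partial D$, it has a flow $\Phi_t$ of homeomorphisms of $\overline D$ that preserve $D$.

Let $a\in\partial\Omega(0)$. Then $X^m_{s_m}(a)\in\partial\Omega^m(s_m)$, and \eqref{same} gives
\begin{equation}\label{consistent}
v^m(X^m_s(a),s)=v^m(X^m_{s_m}(a),s)+O(1/m)=u^m(X^m_{s_m}(a))+O(1/m).
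\end{equation}
The right side tends to $u(X_s(a),s)$. By dominated convergence,
\[
X_t(a)=a+\int_0^tu(X_s(a),s)\,ds,
\]
that is, $X_t(a)=\Phi_t(a)$. The bounded open sets $\Omega(t)$ and $\Phi_t(\Omega(0))$ thus have the same Jordan curve as boundary, so they coincide. This says that $\theta\chi_{\Omega(t)}$ is a Yudovich solution. It is the only one by Yudovich's theorem, whose proof in this setting is recalled in the appendix.

\textbf{Step 4}: the norm. Let $z_0$ be a constant speed parametrization of $\partial\Omega(0)$, and put $y=X_t\circ z_0$ and $M=M(t)$. Up to constants depending on $D$, $\gamma$ and $\Omega(0)$, \eqref{M} gives $M^{-1}\lesssim|y'|\lesssim M$ and $[y']_\gamma\lesssim M$. Hence $[y'/|y'|]_\gamma\lesssim M^2$. The constant speed parametrization $z=y\circ\sigma$ of $\partial\Omega(t)$ has speed $\ell\lesssim M$, so $|\sigma'|\lesssim M^2$. From $z'=\ell\,(y'/|y'|)\circ\sigma$ we conclude that
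\[
\norm{\Omega(t)}_{C^{1,\gamma}}\lesssim M(t)^5=K_0^{5\exp(7Bt)}.\qedhere
\]
\end{proof}

\section{General case}

Let $\Omega_1,\dots,\Omega_N$ be disjoint $C^{1,\gamma}$ patches. Since they are open, each $\partial\Omega_i$ lies in $\overline D\setminus\Omega_k$ for every $k$, including $k=i$. By \eqref{same},
\begin{equation}\label{sum}
\sum_{k=1}^N\theta_kv_{\Omega_k}=\sum_{k=1}^N\theta_ku_{\Omega_k}\quad\text{on }\partial\Omega_1\cup\dots\cup\partial\Omega_N.
\end{equation}
This identity accounts for all interaction between the patches.

\begin{proof}[Proof of Theorem \ref{general}]
Take $B=C_0\Theta$ and $K_0=\max\{e,\kappa(\Omega_1(0)),\dots,\kappa(\Omega_N(0))\}$, and define $K(t)$ and $M(t)$ as before. Put $\Omega^m_k(t)=X^m_t(\Omega_k(0))$, and replace \eqref{scheme} by
\[
v^m(\cdot,t)=\sum_{k=1}^N\theta_kv_{\Omega^m_k(t_j)},\qquad t_j\le t<t_{j+1}.
\]
If $\kappa(\Omega^m_k(t_j))\le K=K(t_j)$ for all $k$, then $\norm{v^m}_{C^1}\le B\log K$ and $[\nabla v^m]_\gamma\le BK$ on this interval, by \eqref{vbounds}. These are the bounds used in Steps 1 and 2, which therefore apply to each patch. We obtain diffeomorphisms $X_t$ obeying \eqref{M}, and patches $\Omega_k(t)=X_t(\Omega_k(0))$ with disjoint closures.

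In Step 3, take $u^m=\sum_k\theta_ku_{\Omega^m_k(s_m)}$ and $u(\cdot,t)=\sum_k\theta_ku_{\Omega_k(t)}$. The patches $\Omega^m_k(s_m)$ are disjoint, so \eqref{sum} gives \eqref{consistent} for every $a\in\bigcup_k\partial\Omega_k(0)$. Hence $\Omega_k(t)=\Phi_t(\Omega_k(0))$ for every $k$, and $\sum_k\theta_k\chi_{\Omega_k(t)}$ is the Yudovich solution. Step 4 gives $\norm{\Omega_k(t)}_{C^{1,\gamma}}\lesssim M(t)^5$.
\end{proof}

\section{Appendix}

The logarithmic estimate and the uniqueness theorem are classical, but they are often stated for smoother or simply connected domains. We include proofs under our assumptions.

\begin{proof}[Proof of the second bound in Proposition \ref{elliptic}]
Let $\rho\ge0$ be a smooth radial function of integral one, supported in the unit disk, and let $\rho_j(x)=4^j\rho(2^jx)$. With $J=\lceil2\gamma^{-1}\log_2K\rceil$, write
\[
f=\rho_0*f+\sum_{j=0}^{J-1}f_j+h,\qquad f_j=(\rho_{j+1}-\rho_j)*f,\qquad h=f-\rho_J*f.
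\]
It suffices to show that each of these $J+2$ terms contributes at most $C$ to $\norm{Gf}_{C^2(\overline D)}$.

For $\rho_0*f$ this follows from Schauder's estimate. Next, $|h|\le K2^{-J\gamma}\le1/K$ and $[h]_\gamma\le2K$, so $[h]_{\gamma/2}\le2$. Schauder's estimate with exponent $\gamma/2$ takes care of $h$.

The function $\rho_1-\rho_0$ is radial with integral zero, so its Newtonian potential $\zeta$ is smooth and compactly supported. Thus $f_j=-\Delta g_j$, where $g_j=\zeta(2^j\cdot)*f$ satisfies $|g_j|\le C4^{-j}$. Since $Gf_j-g_j$ is harmonic in $D$, the maximum principle gives $|Gf_j|\le C4^{-j}$. Also $\norm{Gf_j}_{C^{2,\gamma}}\le C\norm{f_j}_{C^{\gamma}}\le C2^{j\gamma}$. Now use the interpolation inequality
\[
\norm{\psi}_{C^2(\overline D)}\le C\big(r^{-2}\norm{\psi}_{L^\infty(D)}+r^\gamma\norm{\psi}_{C^{2,\gamma}(\overline D)}\big),\qquad0<r\le1,
\]
with $\psi=Gf_j$ and $r=2^{-j}$.
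\end{proof}

\begin{proof}[Proof of uniqueness]
This is the energy argument of \cite{Yu}. Let $\omega$ be the solution constructed above, whose velocity $u$ is Lipschitz, and let $\tilde\omega$ be any Yudovich solution with the same data. Then $\phi=G(\tilde\omega-\omega)\in H^2\cap H^1_0$ satisfies
\[
\partial_t(-\Delta\phi)=\operatorname{div}\big(u\,\Delta\phi-\tilde\omega\,\nabla^\perp\phi\big),
\]
and the right side is bounded in $H^{-1}$ on bounded time intervals. Test with $\phi$ and integrate by parts, using $\operatorname{div}u=0$ and the fact that $u$ is tangent to $\partial D$, where $\phi=0$. We get
\[
\frac12\frac{d}{dt}\int_D|\nabla\phi|^2=-\int_D\Delta\phi\;u\cdot\nabla\phi=\int_D(\nabla u\,\nabla\phi)\cdot\nabla\phi\le\norm{\nabla u}_{L^\infty}\int_D|\nabla\phi|^2.
\]
Since $\phi=0$ initially, $\phi=0$ for all time.
\end{proof}

\end{document}
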